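\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\pl}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\TT}{\tilde\tau}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Pfaff $\tau$-functions from a single vanishing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $t=(t_1,t_2,\dots)$ and $s=(s_1,s_2,\dots)$ be two sequences of times. By a 2-Toda $\tau$-function we mean any sequence $(\tau_n)_{n\in\BZ}$ of formal power series in $t,s$ satisfying the bilinear identity of Ueno and Takasaki \cite{UT}. Some $\tau_n$ may be zero, and all of them may vanish at the origin. The {\em semi-infinite} solutions come from a matrix $m_\infty=(\mu_{ij})_{i,j\ge0}$ and the shift matrix $\Lambda$:
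\begin{equation}\label{semi}
m_\infty(t,s)=e^{\sum t_k\Lambda^k}m_\infty\,e^{-\sum s_k(\Lambda^\top)^k},\qquad
\tau_n=\det(\mu_{ij}(t,s))_{0\le i,j<n},
\end{equation}
with $\tau_0=1$ and $\tau_n=0$ for $n<0$.

Adler, Shiota and van Moerbeke \cite{ASvM} studied the solutions with
\begin{equation}\label{skew}
\tau_n(t,s)=(-1)^n\tau_n(-s,-t)\qquad\text{for all }n,t,s,
\end{equation}
which include those given by a skew-symmetric $m_\infty$. On the locus $s=-t$ the odd $\tau_n$ vanish, so these solutions lie in a degenerate stratum of the Borel decomposition. The main theorem of \cite{ASvM} deduces from (\ref{skew}) the factorizations\footnote{$[\al]:=(\al,\al^2/2,\al^3/3,\dots)$.}
\begin{equation}\label{fact}
\begin{aligned}
\tau_{2n}(t+[\al]-[\be],-t)&=\TT_{2n}(t)\,\TT_{2n}(t+[\al]-[\be]),\\
\tau_{2n+1}(t+[\al]-[\be],-t)&=(\al-\be)\,\TT_{2n}(t-[\be])\,\TT_{2n+2}(t+[\al]),
\end{aligned}
\end{equation}
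and from these the Pfaff lattice equations for the square roots $\TT_{2n}$.

Here we drop the symmetry (\ref{skew}) and determine {\em all} solutions that degenerate along $s=-t$. We assume only that one nonzero $\tau_N$ vanishes on that locus. After a shift of the index, this reads
\begin{equation}\label{hyp}
\tau_1\ne0,\qquad \tau_1(t,-t)=0 .
\end{equation}
Theorem~\ref{main} shows that, up to a factor $AB^ne^{\text{linear}(t,s)}$, a solution with (\ref{hyp}) either satisfies (\ref{skew}) or belongs to the following family of genus one.

Let $\sigma,\zeta,\wp$ be the Weierstrass functions with arbitrary invariants $g_2,g_3$, the discriminant being allowed to vanish. Take $\eta$ with $\sigma(\eta)\ne0$ and a formal series $\chi(\al)=\chi_1\al+\chi_2\al^2+\cdots$ with $\chi_1\neq0$, and put
$$
e(\al,\be)=\log\frac{\sigma(\chi(\al)-\chi(\be))}{\al-\be},\qquad
f(\al,\be)=\log\sigma(\chi(\al)-\chi(\be)+\eta).
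$$
For a series in $\al,\be$, let $\la t,u\ra$ denote the linear substitution $\al^i\be^j\mapsto\pi_i(t)\pi_j(u)$, where $\pi_0=n$ and $\pi_i(t)=it_i$ for $i\geq1$. Define $\la t\ra$ in the same way for series in one variable. The family is
\begin{equation}\label{ell}
\tau_n(t,-u)=(-1)^{\binom n2}\,\sigma\bigl(\chi\la t\ra-\chi\la u\ra+(n-1)\eta\bigr)
\exp\bigl(\tfrac12e\la t,t\ra+\tfrac12e\la u,u\ra-f\la t,u\ra\bigr).
\end{equation}
Outside this family, the single condition (\ref{hyp}) thus yields (\ref{skew}) up to the trivial factor, and with it the theory of \cite{ASvM}. We also obtain a converse to the theorem of \cite{ASvM}: the first formula in (\ref{fact}), at one interior site, implies (\ref{skew}) at all sites (Corollary~\ref{conv}).

In the semi-infinite case there is no exception, and finitely many times suffice. If $m_\infty$ has rank at least $N\ge1$, then (Theorem~\ref{four})
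\begin{equation}\label{fourintro}
\tau_N(t,-t)=0\ \text{ for all }t=(t_1,t_2,t_3,t_4,0,\dots)
\iff m_\infty^\top=-m_\infty\text{ and $N$ is odd}.
\end{equation}
Hence a matrix of infinite rank that is not skew-symmetric has a Borel decomposition at the generic point of this four-dimensional space. The statement is false with three times in place of four.

The Pfaff lattice is the DKP hierarchy of \cite{JM,KvdL}. Van de Leur and Orlov \cite{vdLO} explained the relation $\tau=\TT^2$ by spinors and extended it to the large BKP and 2-BKP hierarchies; for recent multicomponent developments see \cite{SZ,CD}. These works start from the orthogonal structure, whereas we derive it. The closest converse statements that we know concern the symmetric reductions. Krichever and Zabrodin \cite{KZ} found a necessary ``turning point'' condition for their constrained Toda hierarchy, and conjectured that it implies the higher ones. Krichever \cite{Kr} used conditions of this kind to characterize Jacobians of curves with an involution having fixed points. He notes an obstacle for unramified covers, which are the ones that give Pfaff solutions in \cite{ASvM}.

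Three ingredients below are borrowed. The solutions (\ref{ell}) are the genus one case of the usual theta-function solutions. The idea of testing a boundary condition against higher flows comes from the theory of integrable boundary conditions; see \cite{HV}. The Kronecker--Lam\'e function is known to be singled out by other functional equations, for instance the one in \cite{Po}.

\section{Two-Toda $\tau$-functions and their kernels}

Write $T_n(t,u):=\tau_n(t,-u)$, so that $s=-t$ becomes the diagonal $u=t$. With $\xi(t,z)=\sum t_kz^k$ and $\{\cdot\}_0$ the coefficient of $z^0$, the bilinear identity is
\begin{multline}\label{bil}
\bigl\{z^{m-n}e^{\xi(t-t',1/z)}\,T_n(t-[z],u)\,T_{m+1}(t'+[z],u')\bigr\}_0\\
=\bigl\{z^{n-m}e^{\xi(u'-u,1/z)}\,T_{n+1}(t,u+[z])\,T_m(t',u'-[z])\bigr\}_0,\qquad m,n\in\BZ .
\end{multline}
It makes sense over any field of characteristic zero. It is preserved by shifts of $n$, by the {\em exchange} $T_n(u,t)$, by the {\em reflection} $T_{-n}(-t,-u)$, and by the {\em gauge transformations}
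$$
T_n\mapsto AB^ne^{\lambda(t)+\bar\lambda(u)}T_n,\qquad AB\ne0,\quad\lambda,\bar\lambda\text{ linear}.
$$

When $T_0(0,0)\neq0$ we normalize it to be $1$, and call the following four series the {\em kernel} of $T$:
\begin{align*}
a(\al,\be)&=T_1([\al],[\be]),& b(\al,\ga)&=\frac{T_0([\al]-[\ga],0)}{\al-\ga},\\
d(\ga,\ep)&=T_{-1}(-[\ga],-[\ep]),& c(\be,\ep)&=\frac{T_0(0,[\be]-[\ep])}{\be-\ep}.
\end{align*}
Gauge transformations multiply $a$ by an arbitrary product of a unit in $\al$ and a unit in $\be$. For lists $\boldsymbol\al,\boldsymbol\ga$ of variables, put $[\boldsymbol\al]=\sum[\al_i]$, $\Delta(\boldsymbol\al)=\prod_{i<j}(\al_j-\al_i)$ and $C(\boldsymbol\al;\boldsymbol\ga)=\Delta(\boldsymbol\al)\Delta(\boldsymbol\ga)/\prod(\al_i-\ga_j)$. We recall Wick's formula.

\begin{lemma}\label{wick}
Let $\boldsymbol\al,\boldsymbol\ga,\boldsymbol\be,\boldsymbol\ep$ have lengths $p,l,p',l'$, with $p-l=p'-l'=n$. Then
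\begin{equation}\label{det}
C(\boldsymbol\al;\boldsymbol\ga)\,C(\boldsymbol\be;\boldsymbol\ep)\,
T_n([\boldsymbol\al]-[\boldsymbol\ga],[\boldsymbol\be]-[\boldsymbol\ep])
=\pm\det\begin{pmatrix}a(\al_i,\be_j)&b(\al_i,\ga_j)\\-c(\be_j,\ep_i)&d(\ga_j,\ep_i)\end{pmatrix},
\end{equation}
with sign $(-1)^{p'(l+l')+\binom l2+\binom{l'}2}$. In particular, the kernel determines $T$.
\end{lemma}

\begin{proof}
Let $p\ge1$. In (\ref{bil}) take $(0,[\al_1],0)$ for $(n,t,u)$. For $(m+1,t',u')$ take the index and arguments in (\ref{det}), with $\al_1$ removed. The exponentials become rational, with poles at $\al_1$ and the $\ga_j$ on the left, and at the $\be_j$ on the right. Let $Z$ be the left side of (\ref{det}), and let subscripts mark omitted variables. Summing residues gives
$$
Z=\sum_j(-1)^{p+p'-1-j}a(\al_1,\be_j)Z_{\al_1,\be_j}+\sum_j(-1)^{l-j}b(\al_1,\ga_j)Z_{\al_1,\ga_j}.
$$
By induction on the size, this is the expansion of the determinant along its first row. If $p=0$, first apply exchange and reflection together; this preserves (\ref{det}) and interchanges $\boldsymbol\al$ with $\boldsymbol\ep$. The last assertion follows from the algebraic independence of power sums.
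\end{proof}

The $2\times2$ case, based at an arbitrary point $(t,u)$, is the Fay identity
\begin{multline}\label{fay}
T_0(t+[\al]-[\ga],u+[\be]-[\ep])\,T_0(t,u)-T_0(t+[\al]-[\ga],u)\,T_0(t,u+[\be]-[\ep])\\
=(\al-\ga)(\be-\ep)\,T_1(t+[\al],u+[\be])\,T_{-1}(t-[\ga],u-[\ep]).
\end{multline}
Set $\pl_k=\pl/\pl t_k$ and $\bp_k=\pl/\pl u_k$, and for $T_0\ne0$ let
$$F=\log T_0,\qquad q=T_1/T_0,\qquad r=T_{-1}/T_0 .$$
Only derivatives of $F$ will occur. As is well known \cite{JM,UT}, $T_0$ is a KP $\tau$-function in $t$, with eigenfunction $q$:
\begin{gather}
3\pl_2^2F=4\pl_1\pl_3F-\pl_1^4F-6(\pl_1^2F)^2,\label{kp}\\
\begin{aligned}
\pl_2q&=\pl_1^2q+2(\pl_1^2F)q,\\
\pl_3q&=\pl_1^3q+3(\pl_1^2F)\pl_1q+\tfrac32(\pl_1^3F+\pl_1\pl_2F)q,\\
\pl_4q&=\pl_1^4q+4(\pl_1^2F)\pl_1^2q+(4\pl_1^3F+2\pl_1\pl_2F)\pl_1q+(\cdots)q .
\end{aligned}\label{lin}
\end{gather}
Here $(\cdots)$ stands for a polynomial in $q$, $r$ and derivatives of $q,r,F$. The first two equations in (\ref{lin}) hold for $r$ with $\pl_2$ replaced by $-\pl_2$. Letting $\ga\to\al$, $\ep\to\be$ in (\ref{fay}) and expanding gives
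\begin{equation}\label{mix}
\begin{aligned}
\pl_1\bp_1F&=qr,\qquad\qquad \bp_1\pl_2F=r\,\pl_1q-q\,\pl_1r,\\
\bp_1\pl_3F&=r\,\pl_1^2q-\pl_1q\,\pl_1r+(\cdots)q,\\
\pl_2\bp_2F&=r\,\pl_1\bp_1q-\pl_1q\,\bp_1r-\bp_1q\,\pl_1r+(\cdots)q .
\end{aligned}
\end{equation}
All these equations also hold with $\pl$ and $\bp$ interchanged, and at every site $n$ with $T_n\ne0$.

\begin{lemma}\label{supp}
(i) The set of $n$ with $T_n\ne0$ is an interval.
(ii) If $T_n\ne0$, then $T_n(t_1,0,\dots;u_1,0,\dots)\ne0$.
\end{lemma}

\begin{proof}
(i) Otherwise there are $m<n$ with $T_{m+1}=T_n=0$ and $T_m,T_{n+1}\ne0$. Differentiating (\ref{bil}) in $u'_{n-m}$ at $u'=u$ gives $T_{n+1}(t,u)T_m(t',u)=0$, a contradiction.

(ii) By Sato's theory \cite{Sa}, a nonzero formal KP $\tau$-function over a field of characteristic zero is a nonzero multiple of one Schur function plus Schur functions of strictly larger diagrams. It is therefore nonzero on the $t_1$-axis. Apply this in $t$ over the fraction field of $\BC[[u]]$, and then in $u$ over $\BC((t_1))$.
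\end{proof}

Finally we check that (\ref{ell}) satisfies (\ref{bil}). It suffices to take $t,u,t',u'$ to be integer combinations of $n+1$, $n$, $m$, $m+1$ shifts $[\cdot]$, counted with sign. Let $x_i,y_i,x_i',y_i'$ be the values of $\chi$ at their parameters, and $X,Y,X',Y'$ the corresponding signed sums. The function
$$
\sigma(X-Y-x+(n-1)\eta)\,\sigma(X'-Y'+x+m\eta)\,
\frac{\prod\sigma(x-x_i')\prod\sigma(x-y_i+\eta)}{\prod\sigma(x-x_i)\prod\sigma(x-y_i'+\eta)},
$$
in which each factor has the multiplicity of its shift, is elliptic in $x$. Up to a common factor, the left side of (\ref{bil}) is the sum of its residues near $0$, and the right side is minus the sum of its residues near $-\eta$. The two sides are therefore equal. The case of vanishing discriminant follows by continuity.

\section{Equations satisfied along a zero}

Fix $\kappa=4$ or $\kappa=\infty$, and restrict to the slice
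$$
t=(x+\nu,t_2,\dots,t_\kappa,0,\dots),\qquad u=(x-\nu,t_2,\dots,t_\kappa,0,\dots).
$$
Let $V_\kappa$ be its part $\nu=0$, and $K$ the fraction field of $\BC[[x,t_2,\dots,t_\kappa]]$. Each $T_n$ becomes an element of $K[[\nu]]$, and by Lemma~\ref{supp} this element is nonzero if $T_n\ne0$. The operators
$$
\pl=\pl_1+\bp_1=\pl/\pl x,\qquad \dt=\pl_1-\bp_1=\pl/\pl\nu,\qquad D_k=\pl_k+\bp_k\quad(k\le\kappa)
$$
act on the slice. A prime denotes $\pl$. For $q$, $r$, $F$ and the functions $U,W$ below, a subscript $j$ denotes $\dt^j$ at $\nu=0$.

Put $U=(\pl_1^2+\bp_1^2)F=\pl^2F-2qr$ and $W=(\pl_1^2-\bp_1^2)F=\pl\dt F$. From (\ref{lin}) and (\ref{mix}),
\begin{gather}
\dt^2F=\pl^2F-4qr,\quad \dt^2q=2D_2q-\pl^2q-4Uq,\quad \dt^2r=-2D_2r-\pl^2r-4Ur,\label{ck}\\
D_3q=\tfrac14(\pl^3+3\pl\dt^2)q+\tfrac32(U\pl q+W\dt q)+\tfrac32(P+Y)q,\label{d3}
\end{gather}
where $P=(\pl_1^3+\bp_1^3)F$ and $Y=(\pl_1\pl_2+\bp_1\bp_2)F$. Equation (\ref{d3}) holds for $r$ with $-Y$ in place of $Y$.

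\begin{lemma}\label{simple}
If $T_N\ne0$ vanishes on $V_\kappa$, then it vanishes to order exactly one in $\nu$, and $T_{N\pm1}$ do not vanish on $V_\kappa$.
\end{lemma}

\begin{proof}
Let $o_n$ be the order of $T_n$ in $\nu$. The Toda equation
\begin{equation}\label{toda}
4T_{n+1}T_{n-1}=T_n^2\,(\pl^2-\dt^2)\log T_n
\end{equation}
shows that $0<o_n<\infty$ implies $o_{n+1}+o_{n-1}=2o_n-2$. A sequence with second difference $-2$ cannot stay positive, so there is a largest $m<N$ with $o_m=0$. Shift the index so that $m=0$. Then $U\in K[[\nu]]$, and $q$ has order $o_1$, with $1\le o_1<\infty$. If $o_1\ge2$, the two sides of the equation for $\dt^2q$ in (\ref{ck}) have orders $o_1-2$ and at least $o_1$, which is impossible. So $o_1=1$, whence $o_2=0$ and $N=1$.
\end{proof}

Now let $T_1\ne0$ vanish on $V_\kappa$, so that $q_0=0$ and $q_1\ne0$. Define elements of $K$ by
$$
w=q_1r_0,\qquad L=q_1'/q_1,\qquad G=(\pl_2-\bp_2)F|_{\nu=0}.
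$$
Note that $w=0$ if and only if $T_{-1}$ vanishes on $V_\kappa$.

\begin{lemma}\label{bdry}
The following relations hold:
\begin{gather}
q_2=0,\qquad F_1'=0,\qquad w=G'=-D_2F_1,\qquad w'=0,\label{b1}\\
D_2w=2L'w,\qquad D_3w=\bigl(3D_2L-\tfrac32F_0'''\bigr)w,\label{b2}\\
6q_1r_1=3D_2^2F_0-4D_3F_0'+F_0''''+3(F_0'')^2 .\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
From $D_2q_0=0$ we get $q_2=0$. Then $D_3q_0=0$ reads $W_0q_1=0$, that is, $F_1'=0$. It follows from (\ref{ck}) that
$$
U_0=F_2=F_0'',\qquad U_1=-2w,\qquad F_3=-4w,\qquad F_4=F_0''''-8q_1r_1 .
$$
Applying $\dt^2$ to the equation for $q$ in (\ref{ck}) gives $q_4=-8U_1q_1=16wq_1$.

On $\nu=0$ put $X_k=(\pl_1\pl_k-\bp_1\bp_k)F$ and $J_k=(\bp_1\pl_k-\pl_1\bp_k)F$. Then
$$D_kF_1=X_k-J_k,\qquad G'=X_2+J_2 .$$
On $\nu=0$ we have $\pl_1q=-\bp_1q=\frac12q_1$ and $\pl_1^2q=-\bp_1^2q=\frac12q_1'$, so (\ref{mix}) gives
$$J_2=w,\qquad J_3=q_1'r_0-\tfrac12q_1r_0' .$$
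Now use the fourth flow. On $\nu=0$,
$$(\pl_1^4+\bp_1^4)q=\tfrac18q_4=2wq_1,\qquad(\pl_1^3-\bp_1^3)F=\tfrac14F_3=-w,$$
and the terms of (\ref{lin}) containing $\pl_1^2q$ and $\bp_1^2q$ cancel because $W_0=0$. Hence
$$0=D_4q_0=2wq_1+\tfrac12q_1(-4w+2X_2)=q_1X_2 .$$
Thus $X_2=0$ and $G'=w=-D_2F_1$. Since $F_1'=0$, also $w'=0$. This proves (\ref{b1}), and shows that $r_0'=-Lr_0$ and $J_3=\frac32Lw$.

Subtract from (\ref{kp}) its counterpart in $u$. On $\nu=0$ this gives
$$3D_2G=4X_3-\tfrac12(F_1'''+F_3')-6U_0W_0=4X_3 .$$
As $X_3'-J_3'=D_3F_1'=0$, we obtain $D_2w=D_2G'=\frac43J_3'=2L'w$.

Next compute $D_3w=r_0D_3q_1+q_1D_3r_0$ from (\ref{d3}). The terms in $Y$ cancel, and $W_1=P|_{\nu=0}=F_0'''$, so
$$
D_3w=\tfrac14(q_1'''r_0+q_1r_0''')+\tfrac34(q_3'r_0+q_1r_2')+\tfrac92F_0'''w .
$$
Substitute $q_3=2D_2q_1-q_1''-4F_0''q_1$ and $r_2=-2D_2r_0-r_0''-4F_0''r_0$ to get
$$
D_3w=-\tfrac12(q_1'''r_0+q_1r_0''')+\tfrac32(r_0D_2q_1'-q_1D_2r_0')-\tfrac32F_0'''w .
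$$
The first bracket equals $6LL'w$. The second equals $2wD_2L+LD_2w=2w(D_2L+LL')$. This proves (\ref{b2}).

Finally, add to (\ref{kp}) its counterpart in $u$. By (\ref{mix}) and the value of $F_4$, on $\nu=0$ we have
\begin{gather*}
(\pl_2^2+\bp_2^2)F=D_2^2F_0-q_1r_1,\qquad
(\pl_1\pl_3+\bp_1\bp_3)F=D_3F_0'+\tfrac12q_1r_1,\\
(\pl_1^4+\bp_1^4)F=F_0''''-q_1r_1 .
\end{gather*}
The sum is then (\ref{b3}).
\end{proof}

\section{One vanishing $\tau$-function versus skew-symmetry}

\begin{theorem}\label{main}
Let $\tau$ be a 2-Toda $\tau$-function with $\tau_1\ne0$. Then $\tau_1(t,-t)=0$ if and only if $\tau$ is gauge equivalent to one of the following:
\begin{itemize}
\item[(i)] a solution with $\tau_n(t,s)=(-1)^n\tau_n(-s,-t)$ for all $n$;
\item[(ii)] a solution (\ref{ell}) with $\wp'(\eta)\ne0$.
\end{itemize}
Case (i) occurs if and only if $\tau_{-1}(t,-t)=0$ as well.
\end{theorem}

In both cases $\tau_1(t,-t)=0$. In case (i) $\tau_{-1}(t,-t)=0$. In case (ii) $\tau_{-1}(0,0)\ne0$, because $\sigma(2\eta)=-\wp'(\eta)\sigma(\eta)^4$. What has to be proved is that (\ref{hyp}) implies (i) or (ii).

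We first treat solutions with
\begin{equation}\label{reg}
T_1(t,t)=0,\qquad T_0(0,0)=1,\qquad T_2(0,0)\ne0 .
\end{equation}
On the diagonal the Toda equation gives $T_0T_2=(\pl_1T_1)^2$. Hence $a(\al,\be)$ is $\al-\be$ times a unit. Applying Lemma~\ref{wick} to $T_1=0$ at $t=u=[\al]+[\be]-[\ga]$ gives
\begin{equation}\label{star}
a(\al,\be)a(\be,\al)\,d(\ga,\ga)+a(\al,\be)\,b(\be,\ga)\,c(\al,\ga)+a(\be,\al)\,b(\al,\ga)\,c(\be,\ga)=0 .
\end{equation}
The residue at $\al=\ga$ is
\begin{equation}\label{res}
a(\ga,\be)\,b(\be,\ga)+a(\be,\ga)\,c(\be,\ga)=0 .
\end{equation}
These two identities use only the first two conditions in (\ref{reg}).

\begin{lemma}\label{pf}
Over any field of characteristic zero, suppose that (\ref{reg}) holds and $T_{-1}(t,t)=0$. Then $e^{\lambda(t)}T_n(t,u)=(-1)^ne^{\lambda(u)}T_n(u,t)$ for some linear $\lambda$ and all $n$.
\end{lemma}

\begin{proof}
Multiply $T$ by $e^{\lambda(t)}$, choosing $\lambda$ so that $b(\al,0)=c(\al,0)$. Since $d(\ga,\ga)=0$, equation (\ref{star}) at $\ga=0$ says that $a$ is skew-symmetric. Then (\ref{res}) gives $b=c$. For the reflected solution, (\ref{res}) reads $d(\ga,\be)b(\ga,\be)+d(\be,\ga)c(\ga,\be)=0$, so $d$ is skew-symmetric too. The solutions $T_n(t,u)$ and $(-1)^nT_n(u,t)$ now have the same kernel, and so they coincide.
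\end{proof}

\begin{lemma}\label{el}
Over $\BC$, suppose that (\ref{reg}) holds and $T_{-1}(0,0)\ne0$. Then $T$ is as in case (ii).
\end{lemma}

\begin{proof}
{\em Step 1: a functional equation.} Put $k=1/a$ and $\psi(\be,\ga)=a(\ga,\be)b(\be,\ga)$. The series $\psi$ is a unit. By (\ref{res}),
$$b(\be,\ga)=\psi(\be,\ga)k(\ga,\be),\qquad c(\be,\ga)=-\psi(\be,\ga)k(\be,\ga),$$
and (\ref{star}) becomes
\begin{gather}
d(\ga,\ga)=\psi(\al,\ga)\,\psi(\be,\ga)\,S(\al,\be,\ga),\label{S}\\
S:=k(\al,\be)k(\be,\ga)k(\ga,\al)+k(\be,\al)k(\ga,\be)k(\al,\ga).\nonumber
\end{gather}
So $S$ is a unit with $\pl_\al\pl_\be\log S=0$. Being symmetric, it is a constant times $h(\al)h(\be)h(\ga)$ for some unit $h$. After a gauge transformation multiplying $a$ by $h(\al)$, we may assume that $S$ is a nonzero constant.

In such a gauge, (\ref{S}) forces $\psi(\al,\ga)=\psi(\ga,\ga)=\lim_{\be\to\ga}a(\ga,\be)/(\be-\ga)$. Consequently
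\begin{equation}\label{abc}
\text{if $S$ is constant, then $a$ determines $b$, $c$ and $d(\ga,\ga)$.}
\end{equation}

{\em Step 2: solving it.} Choose the coordinate $x=\chi(\al)$, $y=\chi(\be)$ in which $k$ has residue $1$ at $x=y$. A gauge factor $g(y)/g(x)$, which does not change $S$, removes the next term of the expansion. Thus $k(x,y)=(x-y)^{-1}+O(x-y)$. Letting the third argument of $S$ tend to $y$ gives
$$S=k(y,x)\,\pl_yk(x,y)-k(x,y)\,\pl_yk(y,x).$$
With $H=k(x,y)k(y,x)$ and $\varrho=k(x,y)/k(y,x)$, this identity and its transpose say that
$$\pl_y\log\varrho=S/H=-\pl_x\log\varrho .$$
So $\pl_x+\pl_y$ annihilates $\varrho$. Since $S$ is a nonzero constant, it also annihilates $H$, and hence $k$. Therefore $k=\varphi(x-y)$, with $\varphi(x)=x^{-1}+v_1x+v_2x^2+\cdots$.

Write $\check\varphi(x)=\varphi(-x)$. Then $S=\varphi(x)\varphi(\ep)\check\varphi(x+\ep)+\check\varphi(x)\varphi(-\ep)\varphi(x+\ep)$. The coefficients of $\ep^0$ and $\ep^2$ are
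$$
\varphi\check\varphi'-\check\varphi\varphi'=S,\qquad
\tfrac16(\varphi\check\varphi'''-\check\varphi\varphi''')+v_1S+2v_2\varphi\check\varphi=0 .
$$
The first equation gives $\varphi''/\varphi=\check\varphi''/\check\varphi$, so the bracket in the second equals $S\varphi''/\varphi$. The double pole at $x=0$ then gives $S=6v_2$. Thus $v_2\neq0$ and
\begin{equation}\label{nls}
\varphi''+6v_1\varphi+2\varphi^2\check\varphi=0 .
\end{equation}
In the coefficient of $x^{j-2}$, the unknown $v_j$ appears with the factor $j(j-1)-4+2(-1)^j$, which is nonzero for $j\ge4$. So $v_1,v_2,v_3$ determine $\varphi$.

The Lam\'e function
$$
\Phi(x)=\frac{\sigma(x+\eta)}{\sigma(x)\sigma(\eta)}e^{-\zeta(\eta)x}
=\frac1x-\frac{\wp(\eta)}2x-\frac{\wp'(\eta)}6x^2+\Bigl(\frac{g_2}{40}-\frac{\wp(\eta)^2}8\Bigr)x^3+\cdots
$$
satisfies $\Phi''=(2\wp(x)+\wp(\eta))\Phi$ and $\Phi\check\Phi=\wp(\eta)-\wp(x)$, and hence (\ref{nls}). Choose $\wp(\eta)$, $\wp'(\eta)$ and $g_2$ to match $v_1,v_2,v_3$, and choose $g_3$ so that $(\wp(\eta),\wp'(\eta))$ lies on the Weierstrass cubic. This is a smooth point of the cubic, since $v_2\ne0$, so $\eta$ exists. We conclude that $\varphi=\Phi$ and $\wp'(\eta)\ne0$.

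{\em Step 3: the rest of the kernel.} Let $\widetilde T$ be the solution (\ref{ell}) with these $g_2,g_3,\eta,\chi$. Its series $\tilde a$ is a constant times
$$\sqrt{\chi'(\al)\chi'(\be)}\;\frac{\sigma(\chi(\al)-\chi(\be))}{\sigma(\chi(\al)-\chi(\be)+\eta)} .$$
After a gauge transformation of $\widetilde T$ we therefore have $\tilde a=a$. By (\ref{abc}), the two kernels can differ only by $\theta=d-\tilde d$, and $\theta(\ga,\ga)=0$.

Let $y=[\al_1]+[\al_2]+[\al_3]$. Both $T_1$ and $\widetilde T_1$ vanish at $t=u=y-[\ga_1]-[\ga_2]$. The corresponding $5\times5$ matrices in (\ref{det}) differ in only two entries. Subtract their determinants, and use (\ref{det}) again for the cofactors:
\begin{multline*}
\theta(\ga_2,\ga_1)\,\widetilde T_2(y-[\ga_1],y-[\ga_2])+\theta(\ga_1,\ga_2)\,\widetilde T_2(y-[\ga_2],y-[\ga_1])\\
=\pm\,\theta(\ga_1,\ga_2)\,\theta(\ga_2,\ga_1)\,\widetilde T_3(y,y)\prod_{i=1}^3(\al_i-\ga_1)(\al_i-\ga_2).
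\end{multline*}
Put $(\al_1,\al_2,\al_3)=(\al,0,\ga_1)$, so that the right side vanishes. If $\theta\ne0$, the ratio
$$\widetilde T_2([\al]+[\ga_1]-[\ga_2],[\al])\big/\widetilde T_2([\al],[\al]+[\ga_1]-[\ga_2])$$
is then independent of $\al$. By (\ref{ell}), its logarithm depends on $\al$ only through
$$f(\al,\ga_1)-f(\ga_1,\al)-f(\al,\ga_2)+f(\ga_2,\al).$$
Applying $\pl_\al\pl_{\ga_1}$ gives $\wp(\eta+x)=\wp(\eta-x)$, contrary to $\wp'(\eta)\ne0$. So $\theta=0$, and $T=\widetilde T$ by Lemma~\ref{wick}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (\ref{hyp}), and move the origin to the generic point of the diagonal. That is, regard $T^*_n(y,y')=T_n(t+y,t+y')$ as a solution in the times $y,y'$ over the fraction field $K$ of $\BC[[t]]$. By Lemma~\ref{simple} with $\kappa=\infty$, it satisfies (\ref{reg}) after normalization.

Suppose that $T_{-1}(t,t)=0$. Lemma~\ref{pf} gives $\lambda(y)=\sum\lambda_ky_k$, with $\lambda_k\in K$, such that
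$$e^{\lambda(y)}T_n(t+y,t+y')=(-1)^ne^{\lambda(y')}T_n(t+y',t+y).$$
Apply $\pl/\pl y_j+\pl/\pl y_j'-\pl/\pl t_j$ to the logarithm of this identity for $n=0$. The result is $\sum_k(\pl\lambda_k/\pl t_j)(y_k-y_k')=0$. So all $\lambda_k$ lie in $\BC$, and setting $t=0$ gives (i).

Suppose that $T_{-1}(t,t)\ne0$. The field $K$ has the cardinality of the continuum, so it embeds in $\BC$ as an abstract field, and Lemma~\ref{el} applies to $T^*$. By (\ref{ell}), $\log T_n^*(y,y)$ has degree at most two in $y$ for $n=-1,0,2$. Hence each of the three nonzero series $g(t)=T_n(t,t)$ has vanishing third logarithmic derivatives. It follows that $\pl g/\pl t_k\in g\,\BC[[t]]$ for all $k$. Comparing terms of lowest weight, with $t_k$ of weight $k$, we find $g(0)\ne0$. So Lemma~\ref{el} applies to $T$ itself and gives (ii).
\end{proof}

\begin{corollary}
For any 2-Toda $\tau$-function, the set of $n$ with $\tau_n\ne0$ and $\tau_n(t,-t)=0$ is one of the following: empty; all $n$ of one parity with $\tau_n\ne0$; a single integer; a residue class modulo some $m\ge3$. If it is of neither of the first two kinds, the solution is (\ref{ell}), up to gauge and a shift of $n$.
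\end{corollary}

\begin{proof}
If the set is not empty, shift the index so that it contains $1$. In case (i) it contains no even $n$, by Lemma~\ref{simple}. In case (ii) it is $\{n:\sigma((n-1)\eta)=0\}$, and $\sigma(\eta)\sigma(2\eta)\ne0$.
\end{proof}

\begin{corollary}\label{conv}
Suppose that $\tau_{\pm1}\ne0$ and that
$$\tau_0(t+[\al]-[\be],-t)=\phi(t)\,\phi(t+[\al]-[\be])$$
for some nonzero series $\phi$. Then (\ref{skew}) holds.
\end{corollary}

\begin{proof}
With $t'=t+[\al]-[\be]$ we have $T_0(t',t)=T_0(t,t')=\phi(t)\phi(t')$ and $T_0(t,t)=\phi(t)^2$. By (\ref{fay}), $T_1$ or $T_{-1}$ vanishes on the diagonal. After a reflection we may assume that $T_1$ does. Differentiating $T_0(t',t)=T_0(t,t')$ in $\al$ at $\al=\be$ gives $(\pl_k-\bp_k)F=0$ on the diagonal for all $k$. In particular $F_1=0$, so $w=0$ by (\ref{b1}), and we are in case (i). The same relations show that the linear form $\lambda$ found above is zero.
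\end{proof}

\section{Four times suffice}

\begin{theorem}\label{four}
Let $V_4$ be the space $s=-t$, $t_5=t_6=\dots=0$.
\begin{itemize}
\item[(a)] Let $\tau$ be any 2-Toda $\tau$-function, and let $\tau_N\ne0$ vanish on $V_4$. Then either $\tau_{N+2j}$ vanishes on $V_4$ for every $j\in\BZ$, or the restrictions of $\log\tau_{N\pm1}$ to $V_4$ are polynomials in $t_1$ of degree at most four.
\item[(b)] Let $\tau$ be given by (\ref{semi}), with $m_\infty$ of rank at least $N\ge1$. Then $\tau_N$ vanishes on $V_4$ if and only if $m_\infty$ is skew-symmetric and $N$ is odd.
\end{itemize}
\end{theorem}

Part (b) says that the second alternative in (a) is never needed for semi-infinite solutions. For bi-infinite ones it includes the family (\ref{ell}); we do not classify it further.

\begin{proof}
Take $\kappa=4$ in Section 2, and let $K_0\subset K$ be the kernel of $\pl$. An element of $K$ whose derivative lies in $K_0[x]$ lies in $K_0[x]$ itself.

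(a) Let $N=1$. The Toda equation gives
$$T_2/T_0=\tfrac14\bigl(qq''-q'^2-q\,\dt^2q+(\dt q)^2\bigr)+q^3r=\tfrac14q_1^2+O(\nu^2),$$
since $q_0=q_2=0$. So $\dt\log T_2=\dt\log T_0$ on $V_4$. By the formula $w=-D_2F_1$, the reflected solution $T_{2-n}(-t,-u)$ has the same $w$, evaluated at $-t$. Thus $T_3$ vanishes on $V_4$ if and only if $T_{-1}$ does, namely when $w=0$.

If $w=0$, repeat this argument at the sites $3,5,\dots$ and $-1,-3,\dots$. It can stop only at a $T_n$ that is identically zero, and then all further $T_n$ are zero by Lemma~\ref{supp}. This gives the first alternative. If $w\ne0$, then $w\in K_0$ by (\ref{b1}), and (\ref{b2}) gives
\begin{equation}\label{poly}
L=l_1x+l_0\quad(l_0,l_1\in K_0),\qquad F_0'''=2D_2L-\tfrac23D_3w/w .
\end{equation}
So $\pl^5F_0=0$. By reflection the same holds for $\log T_2$.

(b) One implication is clear. For the other, note that $T_k\ne0$ for $0\le k\le N$, because the Schur coefficients of $T_k$ are the $k\times k$ minors of $m_\infty$. View $m_\infty$ as the linear functional $z_1^iz_2^j\mapsto\mu_{ij}$, so that
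\begin{equation}\label{T1}
T_1(t,t)=m_\infty\bigl(e^{\sum t_k(z_1^k+z_2^k)}\bigr).
\end{equation}
If $T_1$ vanishes on $V_4$, then $m_\infty$ annihilates $\BC[z_1+z_2,z_1^2+z_2^2]$. This is the ring of all symmetric polynomials, so $m_\infty$ is skew-symmetric. In that case $N$ is odd, since by Lemma~\ref{simple} adjacent sites cannot both vanish.

It remains to exclude the case in which the first positive site vanishing on $V_4$ is $n+1$, with $n\ge1$. Apply Section 2 with
$$F=\log T_n,\qquad q=T_{n+1}/T_n,\qquad r=T_{n-1}/T_n .$$
The series $T_0,\dots,T_n$ are units in $K[[\nu]]$. In particular $w\ne0$, and (\ref{poly}) holds. We shall show that $w=0$.

{\em Step 1: descent to the end of the lattice.} By (\ref{b1}), (\ref{poly}) and (\ref{b3}), the elements
\begin{equation}\label{list}
L,\quad D_2q_1/q_1,\quad F_0',\quad F_1,\quad q_1r_0,\quad q_1r_1
\end{equation}
lie in $K_0[x]$; for the second, use $(D_2q_1/q_1)'=D_2L$. Equations (\ref{ck}) determine all higher $\nu$-derivatives recursively. They show that $q/q_1$, $q_1r$ and $\dt F$ lie in $K_0[x][[\nu]]$. Let $g=T_n|_{\nu=0}$. Then
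\begin{equation}\label{desc}
T_k\in g\,q_1^{k-n}\,K_0(x)[[\nu]]
\end{equation}
for $k=n$ and $k=n-1$. By (\ref{toda}) and descending induction, the same holds for all $0\le k\le n$.

Since $T_0=1$, we get $gq_1^{-n}\in K_0(x)$. The logarithmic derivative of this rational function is the polynomial $F_0'-nL$, which must therefore be zero. Hence
$$F_0'=nL,\qquad g\in q_1^nK_0,\qquad \vartheta:=T_1|_{\nu=0}\in q_1K_0(x),\quad\vartheta\neq0 .$$

{\em Step 2: $L$ is independent of $x$ and $t_2$.} Newton's identities in two variables, together with (\ref{T1}), give
\begin{equation}\label{newton}
2D_3\vartheta=3\pl D_2\vartheta-\pl^3\vartheta,\qquad
2D_4\vartheta=D_2^2\vartheta+2\pl^2D_2\vartheta-\pl^4\vartheta .
\end{equation}
The logarithmic derivatives of $\vartheta$ lie in $K_0(x)$, with expansions at $x=\infty$
$$
\pl\vartheta/\vartheta=l_1x+l_0+O(x^{-1}),\qquad
D_k\vartheta/\vartheta=\tfrac12(D_kl_1)x^2+(D_kl_0)x+O(1).
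$$
Divide (\ref{newton}) by $\vartheta$. The coefficient of $x^3$ in the first equation and that of $x^4$ in the second give
$$\tfrac32l_1D_2l_1=l_1^3,\qquad \tfrac14(D_2l_1)^2+l_1^2D_2l_1=l_1^4 .$$
If $l_1\ne0$, then $D_2l_1=\frac23l_1^2$, and the second relation becomes $\frac79=1$. So $l_1=0$. The coefficient of $x^2$ in the second equation of (\ref{newton}) is now $(D_2l_0)^2$, which must vanish. Thus $L\in K_0$ and $D_2L=0$.

{\em Step 3: the contradiction.} Since $F_0'=nL$, equation (\ref{b3}) gives $(q_1r_1)'=0$. So all the elements (\ref{list}) lie in $K_0$. Repeating Step 1 with $K_0$ in place of $K_0[x]$ and $K_0(x)$, we find $T_k\in q_1^kK_0[[\nu]]$ for $0\le k\le n$. Let $Q=T_{k+1}/T_k$ with $0\le k<n$. By (\ref{lin}) at site $k$,
$$(\pl_2-\bp_2)\log Q=\frac{\pl\dt Q}{Q}+2\,\pl\dt\log T_k=L\,\dt\log Q .$$
Summing over $k$ and using $T_0=1$ gives $G=LF_1\in K_0$. Then $w=G'=0$ by (\ref{b1}), a contradiction.
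\end{proof}

\section{Examples}

\subsection{Three times do not suffice}

Let $E(y)=1+y$ and $O(y)=\sqrt{1+y}$, and define
$$c_{2k}=E^{(k)}(0),\qquad c_{2k+1}=O^{(k)}(0),\qquad \mu_{ij}=(-1)^jc_{i+j}.$$
This matrix is not skew-symmetric, since $\mu_{00}=1$. Its rank is at least $2$, since $\mu_{00}\mu_{12}-\mu_{02}\mu_{10}=-\frac12$. Let $\mathcal C$ be the functional $z^k\mapsto c_k$. Then
$$\mu_{ij}(t,-t)=(-1)^j\,\mathcal C\bigl(z^{i+j}e^{\xi(t,z)+\xi(t,-z)}\bigr),$$
which does not depend on the odd times. For $t=(t_1,t_2,t_3,0,\dots)$ we obtain
$$
\tau_2(t,-t)=\det\begin{pmatrix}E&-O\\O&-E'\end{pmatrix}(2t_2)=(O^2-EE')(2t_2)=0 .
$$
So Theorem~\ref{four}(b) fails if $t_4$ is set equal to zero.

\subsection{An isolated zero}

Take $g_2=g_3=0$, $\chi(\al)=\al$ and $\eta=1$ in (\ref{ell}). Then $\sigma(x)=x$, $e=0$ and $f=\log(1+\al-\be)$, so
$$\tau_n(t,s)=(-1)^{\binom n2}\,(t_1+s_1+n-1)\,e^{-f\la t,-s\ra}.$$
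Here $\tau_1$ vanishes on $s=-t$, and no other $\tau_n$ does. Thus case (ii) cannot be removed from Theorem~\ref{main}, even for solutions given by elementary functions.

\begin{thebibliography}{99}
\bibitem{ASvM} M. Adler, T. Shiota, P. van Moerbeke, {\em Pfaff $\tau$-functions}, Math. Ann. 322 (2002), 423--476; arXiv:solv-int/9909010.
\bibitem{CD} S. Carpentier, M. Dell'Atti, {\em Matrix dressing beyond Pfaff-Toda}, arXiv:2609.12970.
\bibitem{HV} I. T. Habibullin, A. N. Vil'danov, {\em Integrable boundary conditions for nonlinear lattices}, arXiv:solv-int/9812002.
\bibitem{JM} M. Jimbo, T. Miwa, {\em Solitons and infinite dimensional Lie algebras}, Publ. RIMS 19 (1983), 943--1001.
\bibitem{KvdL} V. Kac, J. van de Leur, {\em The geometry of spinors and the multicomponent BKP and DKP hierarchies}, CRM Proc. Lecture Notes 14 (1998), 159--202.
\bibitem{Kr} I. Krichever, {\em Characterizing Jacobians of algebraic curves with involution}, arXiv:2109.13161.
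\bibitem{KZ} I. Krichever, A. Zabrodin, {\em Constrained Toda hierarchy and turning points of the Ruijsenaars-Schneider model}, arXiv:2109.05240.
\bibitem{vdLO} J. van de Leur, A. Yu. Orlov, {\em Pfaffian and determinantal tau functions I}, arXiv:1404.6076.
\bibitem{Po} A. Polishchuk, {\em Classical Yang-Baxter equation and the $A_\infty$-constraint}, arXiv:math/0008156.
\bibitem{Sa} M. Sato, Y. Sato, {\em Soliton equations as dynamical systems on infinite dimensional Grassmann manifold}, North-Holland Math. Stud. 81 (1983), 259--271.
\bibitem{SZ} A. Savchenko, A. Zabrodin, {\em Multi-component Pfaff-Toda hierarchy within bilinear formalism}, arXiv:2511.10779.
\bibitem{UT} K. Ueno, K. Takasaki, {\em Toda lattice hierarchy}, Adv. Stud. Pure Math. 4 (1984), 1--95.
\end{thebibliography}

\end{document}
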